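\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Teich}{\operatorname{\mathsf{Teich}}}
\newcommand{\Mon}{\operatorname{\mathsf{Mon}}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1:}\ }
\newcommand{\done}{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Automorphisms of hyperk\"ahler manifolds\\[2mm]
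without the MBM bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Amerik and Verbitsky proved that a hyperk\"ahler manifold with $b_2\geq 5$
has a deformation with a hyperbolic symplectic automorphism, and a
deformation with a parabolic one (originally for $b_2\geq 14$). Their
proofs rest on the boundedness of the squares of primitive MBM classes,
which comes from Ratner theory. We give a short proof of both results
which does not use this boundedness. It is replaced by one inequality,
obtained from the openness of the K\"ahler condition and the formula for a
transvection.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Walls and automorphisms}

Automorphisms of infinite order on hyperk\"ahler manifolds are an important
source of examples in holomorphic dynamics. In \cite{AV-aut}, Amerik and
Verbitsky showed that they occur in every deformation class with
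$b_2\geq 5$. The aim of this note is to give a simpler proof of their
theorems.

The case of a K3 surface shows what has to be done. An orientation-preserving
Hodge isometry of $H^2$ comes from an automorphism when it preserves the
K\"ahler cone, and the walls of this cone are orthogonal to $(-2)$-classes.
So one looks for a Picard lattice which has an isometry of infinite order
and does not represent $-2$. In higher dimension the walls are orthogonal to
the {\bf MBM classes} (Definition \ref{mbm}). These are defined
geometrically, and the difficulty is to get some numerical control over them.

In \cite{AV-aut}, this control comes from the {\bf MBM bound}: the squares
of primitive MBM classes are bounded in each deformation class with
$b_2\geq 5$. The bound is proved in \cite{AV-orbits} by means of Ratner
theory and the theorems of Mozes--Shah, Dani--Margulis and
Eskin--Mozes--Shah. One then constructs sublattices which represent no small
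non-zero numbers. In the parabolic case this takes Hilbert symbols and
Nikulin's embedding theorem, and requires $b_2\geq 14$. A much easier
parabolic construction, valid for $b_2\geq 5$, was later given in
\cite[Sections 2.2--2.3]{AV-par}, where a related argument of Matsushita is
also cited. That construction still depends on the MBM bound.

We use the following weaker fact instead. If $e$ is a rational isotropic
class, there is $\epsilon>0$ such that each MBM class $z$ satisfies
\[
(z,e)=0\quad\text{or}\quad |(z,e)|\geq \epsilon\sqrt{-q(z)}.
\]
This has a direct proof (Propositions \ref{limit} and \ref{gap}), and
both theorems follow from it by writing down explicit vectors.

\begin{theorem}\label{main-hyp}
A hyperk\"ahler manifold with $b_2\geq 5$ has a projective deformation of
Picard rank 2 which carries a hyperbolic symplectic automorphism. In
particular, the symplectic automorphism group of this deformation is infinite.
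\end{theorem}
\head{Proof} See Subsection \ref{sec-hyp}.\done

\begin{theorem}\label{main-par}
A hyperk\"ahler manifold with $b_2\geq 5$ has a projective deformation of
Picard rank 3 which carries a parabolic symplectic automorphism.
\end{theorem}
\head{Proof} See Subsection \ref{sec-par}.\done

These are Theorems 1.1 and 1.2 of \cite{AV-aut}, the second in the stronger
form obtained in \cite{AV-par}. The geometric results which we quote are
Theorems \ref{torelli} and \ref{chambers}; they are older than the MBM bound
and do not depend on it. From arithmetic we need only Meyer's theorem and
the solvability of Pell's equation.

\begin{remark}
Several ideas are borrowed. Choosing the Picard lattice so as to avoid walls
and then applying the Torelli theorem is the strategy of \cite{AV-aut}.
From \cite{AV-par} we take the observation that in the parabolic case only
MBM classes orthogonal to $e$ matter, and the choice of a long negative
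vector in $e^\bot/e$. Openness of the K\"ahler condition is also the
geometric input of \cite{AV-orbits}. The proof of Proposition \ref{gap} is
an elementary instance of the unipotent drift familiar from Margulis' proof
of the Oppenheim conjecture \cite{Margulis}. The descent in Subsection
\ref{sec-hyp} is the classical one used for the Markov equation.
\end{remark}

\section{Hyperk\"ahler manifolds: periods and walls}

\subsection{Periods and monodromy}

\begin{definition}
In this note, a {\bf hyperk\"ahler manifold} is a simply connected compact
K\"ahler manifold $M$ such that $H^{2,0}(M)$ is spanned by a symplectic form
$\Omega$. An automorphism is {\bf symplectic} if it preserves $\Omega$. It
is {\bf hyperbolic} if it has a real eigenvalue greater than 1 on
$H^{1,1}(M)$, and {\bf parabolic} if it acts there quasi-unipotently with a
Jordan cell of size 3.
\end{definition}

The space $V=H^2(M,\R)$ carries the Bogomolov--Beauville--Fujiki form
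$(\cdot,\cdot)$, which is defined over $\Q$ and has signature $(3,b_2-3)$.
We write $q(x)=(x,x)$, and use angle brackets for real spans.

Let $\Teich$ be the connected component of the Teichm\"uller space of
complex structures of K\"ahler type on $M$ which contains the given one. The
diffeomorphisms preserving $\Teich$ act on $H^2(M,\Z)$ through the
{\bf monodromy group} $\Mon$. Each $I\in\Teich$ has a {\bf period plane}
$\Pi(I)=\langle\operatorname{Re}\Omega,\operatorname{Im}\Omega\rangle\subset V$.
It is positive definite, and
\[
H^{1,1}_\R(I)=\Pi(I)^\bot,\qquad \Pic(I)=\Pi(I)^\bot\cap H^2(M,\Z).
\]
The vectors of positive square in $H^{1,1}_\R(I)$ form two opposite cones.
We denote by $\Pos(I)$ the one containing the K\"ahler cone $\Kah(I)$.

\begin{theorem}\label{torelli}
The following hold for any hyperk\"ahler manifold.
\begin{description}
\item[(i)] (\cite[Theorem 8.1]{H}) Every positive 2-plane in $V$ equals
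$\Pi(I)$ for some $I\in\Teich$.
\item[(ii)] (Local Torelli theorem \cite{B} and Kodaira--Spencer stability
\cite{KS}) The pairs $(\Pi(I),\omega)$ with $I\in\Teich$, $\omega\in\Kah(I)$
form an open subset of the space of pairs $(\Pi,\omega)$, where $\Pi$ is a
positive 2-plane and $\omega\in\Pi^\bot$.
\item[(iii)] (\cite[Theorem 3.11 and erratum]{H}) If $\Pic(I)$ contains a
class of positive square, then $(M,I)$ is projective.
\item[(iv)] (\cite{V}) The group $\Mon$ has finite index in $O(H^2(M,\Z))$.
\item[(v)] (\cite{V}, \cite[Theorem 1.3]{Markman}) If $g\in\Mon$ preserves
the Hodge decomposition of $(M,I)$ and takes some K\"ahler class to a
K\"ahler class, then $g$ is induced by an automorphism of $(M,I)$.
\end{description}
\end{theorem}

We shall apply (v) to elements $g$ which fix $\Pi(I)$ pointwise. Such a $g$
preserves the Hodge decomposition, and the resulting automorphism is
symplectic. We use (i) in the following standard form.

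\begin{claim}\label{period}
Let $E\subset V$ be a non-degenerate subspace of signature $(0,n)$ or
$(1,n)$. Then there is $I\in\Teich$ with $\Pi(I)\subset E^\bot$ and
$\Pic(I)=E\cap H^2(M,\Z)$.
\end{claim}

\head{Proof} For each integral $x\notin E$, the subspace $x^\bot\cap E^\bot$
is a hyperplane in $E^\bot$. Take a positive vector of $E^\bot$ outside
these countably many hyperplanes, include it in a positive 2-plane
$\Pi\subset E^\bot$, and apply Theorem \ref{torelli} (i).\done

\subsection{MBM classes and their limits}

\begin{definition}\label{mbm} (\cite{AV-mbm})
A class $z\in H^2(M,\Z)$ with $q(z)<0$ is {\bf MBM} if there is $I\in\Teich$
such that $\Pic(I)\otimes\Q=\Q z$ and $(M,I)$ contains a curve whose class
is $q$-dual to a multiple of $z$.
\end{definition}

The set of MBM classes is clearly $\Mon$-invariant.

\begin{theorem}\label{chambers}
(\cite[Theorem 6.2]{AV-mbm}, \cite[Theorem 5.16]{Markman})
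Let $I\in\Teich$. Remove from $\Pos(I)$ the hyperplanes $z^\bot$ for all MBM
classes $z\in\Pic(I)$, and call the connected components of the remaining
set {\bf chambers}. Then $\Kah(I)$ is a chamber, and every chamber equals
$\Kah(I')$ for some $I'\in\Teich$ with $\Pi(I')=\Pi(I)$.
\end{theorem}

\begin{proposition}\label{limit}
Let $w\in V$, $q(w)<0$, be the limit of a sequence $z_i$ of real multiples
of MBM classes. Then $w$ is proportional to a rational class.
\end{proposition}

\head{Proof} Suppose not. Claim \ref{period} with $E=\langle w\rangle$ gives
$I$ with $\Pi(I)\bot w$ and $\Pic(I)=0$. Then $\Kah(I)=\Pos(I)$ by Theorem
\ref{chambers}. Since $q(w)<0$, some $\omega\in\Kah(I)$ is orthogonal to $w$.

Let $\Pi_i$ be the orthogonal projection of $\Pi(I)$ to $z_i^\bot$, and
$\omega_i$ the orthogonal projection of $\omega$ to
$(\Pi_i\oplus\R z_i)^\bot$. Then $(\Pi_i,\omega_i)\to(\Pi(I),\omega)$. By
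Theorem \ref{torelli} (ii), for large $i$ the class $\omega_i$ is K\"ahler
for some $I_i\in\Teich$ with period plane $\Pi_i$. But $\omega_i$ is
orthogonal to $z_i$, which is a non-zero multiple of an MBM class in
$\Pic(I_i)$. This contradicts Theorem \ref{chambers}.\done

\section{Isotropic classes and automorphisms}

\subsection{Transvections and the basic inequality}

From now on, $b_2\geq 5$. We first replace $H^2(M,\Z)$ by a commensurable
lattice in which it is easier to compute.

By Meyer's theorem, an indefinite rational form of rank at least 5 represents
zero \cite[Chapter IV, 3.2]{Se}. Hence there are $e,f\in H^2(M,\Q)$ with
$q(e)=q(f)=0$ and $(e,f)=1$. The space $\langle e,f\rangle^\bot$ has
signature $(2,b_2-4)$, so it contains pairwise orthogonal rational vectors
$u_1,u_2,v$ with $q(u_1),q(u_2)>0>q(v)$. Choose a rational
$u\in\langle u_1,u_2\rangle$ such that $-q(u)q(v)$ is not a square in $\Q$.
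(If neither $u_1$ nor $u_2$ works, rescale them so that $q(u_1)=q(u_2)$ and
take $u=u_1+u_2$.)

Complete $u,v$ to a rational orthogonal basis of $\langle e,f\rangle^\bot$,
and rescale the basis vectors so that their squares are even integers. Let
$W$ be the lattice they generate. Put
\[
a=q(u),\qquad c=-q(v),\qquad L=\Z f\oplus W\oplus\Z e,\qquad \Gamma=O(L).
\]
Thus $a$ and $c$ are positive integers, and $ac$ is not a square.

For some integer $N>0$ we have $NL\subset H^2(M,\Z)\subset N^{-1}L$, and
$\Gamma$ permutes the finitely many subgroups between $NL$ and $N^{-1}L$.
By Theorem \ref{torelli} (iv), it follows that
\begin{equation}\label{index}
\Gamma\cap\Mon\ \text{ has finite index in }\ \Gamma .
\end{equation}

Any $z\in V$ can be written as $z=mf+w+ne$ with $w\in W_\R$. Then $m=(z,e)$,
$n=(z,f)$ and $q(z)=2mn+q(w)$. For $b\in W_\R$, the {\bf Eichler
transvection}
\begin{equation}\label{transv}
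T_b(mf+w+ne)=mf+(w+mb)+\bigl(n-(w,b)-\tfrac12 m\,q(b)\bigr)e
\end{equation}
is an isometry fixing $\langle e,b\rangle^\bot$ pointwise. One has
$T_bT_{b'}=T_{b+b'}$, and $T_b\in\Gamma$ for $b\in W$.

Finally, consider the $\Gamma$-invariant set of vectors of square $-1$
\[
S=\bigl\{\gamma(z)/\sqrt{-q(z)}\ \ \big|\ \ \gamma\in\Gamma,\ z\text{ an MBM class}\bigr\}.
\]
By \eqref{index}, $S$ is a union of finitely many $\Gamma$-translates of the
set of normalized MBM classes. So, by Proposition \ref{limit}, every point
in the closure of $S$ is proportional to a rational class.

\begin{proposition}\label{gap}
There is $\epsilon>0$ such that for all $z\in S$, each of the numbers
$|(z,e)|$, $|(z,f)|$ is either zero or at least $\epsilon$.
\end{proposition}

\head{Proof} The isometry exchanging $e$ with $f$ and fixing $W$ lies in
$\Gamma$, so it is enough to consider $e$. Suppose that
$z_i=m_if+w_i+n_ie\in S$ with $m_i\neq0$ and $m_i\to0$. As $W$ is
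indefinite, there are uncountably many $w\in W_\R$ with $q(w)=-1$. Fix one
which is not proportional to a rational class.

Choose $b_i\in W$ within a bounded distance of $(w-w_i)/m_i$. Replacing
$z_i$ by $T_{b_i}z_i$, we keep $m_i$ and achieve $w_i=w+O(|m_i|)$. Since
$q(z_i)=-1=q(w)$,
\[
2m_in_i=q(w)-q(w_i)=O(|m_i|).
\]
Hence the $n_i$ are bounded, and a subsequence of $z_i$ converges to $w+ne$
for some $n\in\R$. This vector is proportional to a rational class, and so is
its projection $w$ to $W_\R$, a contradiction.\done

\subsection{Rank two and existence of hyperbolic automorphisms}\label{sec-hyp}

Here we prove Theorem \ref{main-hyp}. The automorphism comes from a product
of two reflections.

\head{Step 1} Pell's equation $s^2-ac\,t^2=1$ has integer solutions with $s>0$
arbitrarily large. Take one for which $k:=s+a$ satisfies
$k-k^{-1}>a/\epsilon^2$, and put
\[
h=u+af,\qquad h'=su+atv+ae,\qquad E=\langle h,h'\rangle .
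\]
Then $q(h)=q(h')=a$ and $(h,h')=ak$. For $z=xh-yh'\in E$ we have
\begin{equation}\label{coords}
q(z)=a(x^2-2kxy+y^2),\qquad (z,e)=ax,\qquad (z,f)=-ay .
\end{equation}
In particular $E$ has signature $(1,1)$. Both $(h,L)$ and $(h',L)$ are
contained in $a\Z$, so the reflections $r,r'$ in $h,h'$ belong to $\Gamma$.
They fix $E^\bot$ pointwise and act on $E$ by
\[
r(x,y)=(2ky-x,\ y),\qquad r'(x,y)=(x,\ 2kx-y).
\]

\head{Step 2} We show that $S\cap E=\emptyset$. Let $z=xh-yh'\in S$. The
coordinates of a vector of negative square satisfy $xy>0$, and $S=-S$, so we
may assume $x,y>0$. As $r$ and $r'$ each change only one coordinate, both
coordinates stay positive on the orbit of $z$ under the group generated by
$r,r'$. This orbit lies in a real multiple of $\Z h+\Z h'$, because $z$ is
proportional to a rational class. So we may choose $z$ in its orbit with
$x+y$ minimal.

Minimality gives $x\leq ky$ and $y\leq kx$. Thus $(ky-x)(kx-y)\geq0$, which
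means that $x^2+y^2\leq(k+k^{-1})xy$. On the other hand, $x,y\geq\epsilon/a$
by \eqref{coords} and Proposition \ref{gap}. We arrive at a contradiction:
\[
1=a(2kxy-x^2-y^2)\geq a(k-k^{-1})xy\geq(k-k^{-1})\epsilon^2/a>1 .
\]

\head{Step 3} Apply Claim \ref{period} to $E$. The resulting manifold $(M,I)$
has Picard rank 2, and it is projective by Theorem \ref{torelli} (iii). By
Step 2 there are no MBM classes in $\Pic(I)$, so $\Kah(I)=\Pos(I)$.

On $E$, the product $rr'$ has determinant 1 and trace $4k^2-2>2$. Its
eigenvalues there are therefore $\lambda>1$ and $\lambda^{-1}$, and it
preserves each of the two cones of positive vectors in $E$. By \eqref{index},
some power $g=(rr')^j$, $j>0$, lies in $\Mon$. It fixes
$\Pi(I)\subset E^\bot$ pointwise and preserves $\Pos(I)=\Kah(I)$. By Theorem
\ref{torelli} (v), $g$ is induced by a symplectic automorphism, which is
hyperbolic since $\lambda^j>1$.\done

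\subsection{Rank three and existence of parabolic automorphisms}\label{sec-par}

Here we prove Theorem \ref{main-par}. The automorphism comes from a
transvection.

\head{Step 1} Put $b=u+\ell v$, where the integer $\ell$ is so large that
$q(b)=a-\ell^2c<-a^2/\epsilon^2$. We show that
$S\cap\langle e,b\rangle=\emptyset$. Let $z=\mu b+ne\in S$. Then
$\mu^2q(b)=-1$, so $0<a|\mu|<\epsilon$. For $j\in\Z$, the vector $T_{ju}z$
lies in $S$, and by \eqref{transv}
\[
(T_{ju}z,f)=n-ja\mu .
\]
For a suitable $j$ this number lies in the interval $(0,a|\mu|\,]$, which
contradicts Proposition \ref{gap}.

\head{Step 2} The space $E=\langle e,f,b\rangle$ has signature $(1,2)$, and
$E\cap e^\bot=\langle e,b\rangle$. By Step 1 and Proposition \ref{gap},
$|(z,e)|\geq\epsilon$ for all $z\in S\cap E$. Apply Claim \ref{period} to $E$
to obtain a complex structure $I$. Choose the sign in
$\omega=\pm(\frac\epsilon2f+\frac1\epsilon e)$ so that $\omega\in\Pos(I)$,
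and consider the path
\[
\omega_t=T_{tb}\,\omega\in E\cap\Pos(I),\qquad t\in\R .
\]
Along it, $q(\omega_t)=1$ and $|(\omega_t,e)|=\epsilon/2$. Suppose that some
$z\in S\cap E$ is orthogonal to $\omega_t$. The orthogonal complement of
$\langle\omega_t,z\rangle$ in $E$ is negative definite, so
\[
0=q(e)\leq(e,\omega_t)^2-(e,z)^2\leq\epsilon^2/4-\epsilon^2<0,
\]
which is absurd. Hence the whole path lies in one chamber.

\head{Step 3} By Theorem \ref{chambers}, this chamber is $\Kah(I')$ for some
$I'$ with $\Pi(I')=\Pi(I)$. The manifold $(M,I')$ has Picard rank 3, and it
is projective by Theorem \ref{torelli} (iii). By \eqref{index}, $g=T_{jb}$
lies in $\Mon$ for some integer $j>0$. It fixes $\Pi(I')\subset E^\bot$
pointwise and takes the K\"ahler class $\omega_0$ to the K\"ahler class
$\omega_j$. By Theorem \ref{torelli} (v), it is induced by a symplectic
automorphism of $(M,I')$. Formula \eqref{transv} gives $(g-1)^3=0$ and
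$(g-1)^2f=-j^2q(b)e\neq0$, so this automorphism is parabolic.\done

\end{document}
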